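\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm, geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{On anonymity and asymptotic density-one Pareto: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubey, Laguzzi and Ruscitti proved that infinite utility streams with values in $Y\subset\R$ admit a representable social welfare order satisfying anonymity and asymptotic density-one Pareto exactly when $Y$ is finite, and that the same condition governs the existence of a constructive one. We give a short, self-contained proof of both statements. Subsets of $\N$ are coded as streams, and two codes are compared by sorting their initial segments. Both impossibility results follow from this one comparison in a few lines.

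\medskip
\noindent \emph{Keywords:} \texttt{Anonymity,} \texttt{Asymptotic density-one Pareto,} \texttt{Non-Ramsey set,} \texttt{Social welfare order.}

\noindent \emph{Journal of Economic Literature} Classification Numbers: \texttt{D60,} \texttt{D70,} \texttt{D90.}
\end{abstract}

\section{Introduction}

The theory of \emph{intergenerational equity} asks how infinite utility streams can be ranked when all generations count equally and gains in well-being matter. The first demand is expressed by the \emph{anonymity} axiom and the second by some version of the \emph{Pareto} axiom. A planner who accepts both would like the ranking to be given by a real-valued function or, failing that, by an explicit rule. Whether this is possible depends on the version of Pareto and on the set $Y\subset\R$ of utilities open to a generation.

Asymptotic density-one Pareto calls for a strict preference when no generation loses and the generations who gain form a set of density one. \citet{dlr2021} showed that, under this axiom and anonymity, a numerical representation is possible if and only if $Y$ is finite, and that the same is true of an explicit description. The purpose of this paper is to give a simpler proof of their characterization.

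\subsection{Historical background and recent work}

The tension between anonymity and Pareto was found by \citet{diamond1965} for continuous orders. \citet{basu2003} showed that the two axioms exclude any numerical representation, even with two utility levels. Orders satisfying both exist under the axiom of choice \citep{svensson1980}. However, as \citet{fleurbaey2003} conjectured, they cannot be described explicitly: they give rise to non-measurable sets \citep{zame2007} and to non-Ramsey sets \citep{lauwers2010}.

Later work weakened Pareto by requiring the set of gaining generations to be large. \citet{petri2019} required it to have positive lower density and proved that a representation exists precisely for finite $Y$. Table \ref{tab} places the density-one axiom among its neighbours. Just beyond it lies almost weak Pareto, where all but finitely many generations must gain. For that axiom \citet{dl2026} construct an anonymous social welfare function with $Y=\N$.

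\begin{table}[ht]
\caption{Impossibility results under anonymity}\label{tab}
\centering\small
\begin{tabular}{l c l l}
\hline\hline
Set of gaining generations & $|Y|$ & No representation & Non-Ramsey set\\
\hline
Non-empty & $\geq 2$ & \citet{basu2003} & \citet{lauwers2010}\\
Infinite & $\geq 2$ & \citet{crespo2009} & \citet{lauwers2010}\\
Positive upper density & $\geq 2$ & \citet{dlr2020} & \citet{dlr2020}\\
Positive lower density & $\infty$ & \citet{petri2019} & \citet{dlr2021}\\
Density one & $\infty$ & \citet{dlr2021} & \citet{dlr2021}\\
\hline\hline
\end{tabular}
\end{table}

The only earlier proof of the last row known to us is the original one.\footnote{Our description of it refers to the version arXiv:2008.05879.} It treats the two impossibilities separately. Non-representability is proved in two cases, with an explicit permutation. The non-Ramsey set needs a second family of streams, a density computation for blocks with factorial endpoints, and an inequality between ratios of factorials. Three cases follow, which contain four more permutation arguments.

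Here a single family of streams serves both purposes, and the two axioms are applied only once, in Lemma \ref{Lkey}. No permutation has to be written down, since it is enough to sort. The only fact about density needed for the impossibilities is that the squares, together with any finite set, have density zero. The non-Ramsey property is verified by deleting one point from a set. We also cover decreasing utility domains, which the original leaves to the reader.

Several ingredients are borrowed. The function for finite $Y$ is that of \citet{petri2019}. Streams that count upward and drop to the lowest utility on a sparse set come from \citet{dlr2021}. The use of rational cuts to produce disjoint intervals is the argument of \citet{basu2003}. Unions of alternate intervals, familiar from the proof that a free ultrafilter yields a non-Ramsey set, were applied to welfare orders by \citet{lauwers2010}. Our contribution is the general comparison in Lemma \ref{Lkey} and the shortened deductions from it. None of the results in Table \ref{tab} is assumed.

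Section \ref{s2} gives the definitions. Section \ref{s3} treats representation and Section \ref{s4} treats construction. Section \ref{s5} comments on the method, and the Appendix proves the lemmas.

\section{Preliminaries}\label{s2}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For $A\subset\N$ put $A^c=\N\setminus A$. A set $S\subset\N$ has \emph{density one} if $|S\cap\{1,\dots,n\}|/n\to1$. For real sequences, $x\geq y$ means that $x_t\geq y_t$ for every $t\in\N$. We work in Zermelo--Fraenkel set theory with dependent choice (ZF+DC). Choice is used only to take a sequence of distinct points from an infinite set $Y$.

\subsection{Social welfare relations}

Fix a non-empty $Y\subset\R$ and let $X=Y^{\N}$ be the set of utility streams. A \emph{social welfare order} is a complete and transitive relation $\succsim$ on $X$, with strict part $\succ$ and indifference $\sim$. A \emph{social welfare function} is a map $W:X\to\R$. It \emph{represents} the order defined by $x\succsim y\iff W(x)\geq W(y)$, and is said to satisfy an axiom when that order does.

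\subsection{Equity and efficiency axioms}

\begin{definition}[Anonymity]
If $y$ arises from $x$ by exchanging two coordinates, then $x\sim y$.
\end{definition}

\begin{definition}[Asymptotic density-one Pareto]
If $x\geq y$, and $x_t>y_t$ for all $t$ in a set of density one, then $x\succ y$.
\end{definition}

For brevity, an order or function satisfying both axioms is called \emph{ethical}. By transitivity, an anonymous order is indifferent to any rearrangement of finitely many coordinates.

\section{Social welfare functions satisfying the two axioms}\label{s3}

\subsection{A possibility result}

\begin{lemma}[\citealp{petri2019}]\label{Lfin}
If $Y$ is finite, then $W(x)=\liminf_{n\to\infty}(x_1+\dots+x_n)/n$ is an ethical social welfare function.
\end{lemma}

\subsection{An impossibility result}\label{s32}

It suffices to consider the domain $\N_0$. Indeed, an infinite $Y$ contains a sequence of distinct reals, and hence a strictly monotone sequence $f:\N_0\to Y$. Given an ethical order $\succsim$ on $Y^{\N}$, define for $u,v\in\N_0^{\N}$
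\begin{equation}\label{red}
u\succsim' v\iff
\begin{cases}
f\circ u\succsim f\circ v &\text{if $f$ is increasing,}\\
f\circ v\succsim f\circ u &\text{if $f$ is decreasing.}
\end{cases}
\end{equation}
This relation inherits completeness, transitivity and anonymity. It also inherits asymptotic density-one Pareto, since in the second case both the coordinatewise inequalities and the preference are reversed. If $W$ represents $\succsim$, then $W(f\circ u)$ or $-W(f\circ u)$, respectively, represents $\succsim'$.

For $A\subset\N$, define the stream $x(A)\in\N_0^{\N}$ as follows:
\begin{quote}
put $0$ at date $k^2$ for every $k\notin A$, and fill the remaining dates with $1,2,3,\dots$ in order.
\end{quote}

\begin{lemma}\label{Lkey}
Let $\succsim$ be an ethical social welfare order on $\N_0^{\N}$, and let $A,B\subset\N$. If $B\setminus A$ is finite and $|B\setminus A|<|A\setminus B|\leq\infty$, then $x(A)\succ x(B)$. In particular, this holds if $B\subsetneq A$.
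\end{lemma}

\begin{example}
For $A=\N\setminus\{2\}$ and $B=\N\setminus\{1,3\}$,
\[
x(A)=(1,2,3,0,4,5,6,7,8,9,\dots),\qquad x(B)=(0,1,2,3,4,5,6,7,0,8,\dots).
\]
Neither stream dominates the other. Sorting the first nine entries of each gives $(0,1,2,3,\dots)$ and $(0,0,1,2,\dots)$, to which the Pareto axiom applies.
\end{example}

\begin{lemma}\label{Lrep}
There is no ethical social welfare function on $\N_0^{\N}$.
\end{lemma}

Lemmas \ref{Lfin} and \ref{Lrep} and the reduction (\ref{red}) prove the first half of the characterization.

\begin{theorem}[\citealp{dlr2021}]\label{T1}
The set $Y^{\N}$ carries a social welfare function satisfying anonymity and asymptotic density-one Pareto if and only if $Y$ is finite.
\end{theorem}

\section{Construction of social welfare orders satisfying the two axioms}\label{s4}

Let $\Omega$ be the family of infinite subsets of $\N$.

\begin{definition}
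A collection $\Gamma\subset\Omega$ is \emph{non-Ramsey} if every $T\in\Omega$ has an infinite subset in $\Gamma$ and an infinite subset outside $\Gamma$.
\end{definition}

\citet{mathias1977} proved that ZF+DC is consistent with the non-existence of such collections, provided that ZFC is consistent with an inaccessible cardinal. For this reason, following \citet{lauwers2010} and \citet{dlr2021}, orders of a given kind are called \emph{non-constructive} if their existence implies that of a non-Ramsey collection. Mathias's theorem only motivates this terminology and plays no part in the proofs.

\begin{lemma}\label{Lram}
If there is an ethical social welfare order on $\N_0^{\N}$, then there is a non-Ramsey collection.
\end{lemma}

Lemmas \ref{Lfin} and \ref{Lram} and the reduction (\ref{red}) prove the second half.

\begin{theorem}[\citealp{dlr2021}]\label{T2}
The set $Y^{\N}$ carries a constructive social welfare order satisfying anonymity and asymptotic density-one Pareto if and only if $Y$ is finite. That is, for finite $Y$ such an order is given by an explicit formula, while for infinite $Y$ any order satisfying the two axioms yields a non-Ramsey collection.
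\end{theorem}

\section{Concluding Remarks}\label{s5}

The proof shows why infinitely many utility levels make so weak an axiom restrictive. Adding one element to $A$ removes one zero from $x(A)$ and raises every later positive entry. A gain for one generation in the indicator stream of $A$ thus becomes a gain for almost all generations in $x(A)$. This leads back to the setting of \citet{basu2003} and \citet{lauwers2010}, with two utility levels and the full Pareto axiom.

The squares may be replaced by any fixed infinite set $R\subset\N$ with infinite complement, the $k$th element of $R$ taking the place of $k^2$. Both impossibilities therefore persist if $x\succ y$ is demanded only when $x\geq y$ and all but finitely many generations outside $R$ gain. The set $R$ can be as sparse as we like, but it cannot be finite. In that case the axiom is almost weak Pareto, and \citet[Proposition 1]{dl2026} give an anonymous social welfare function satisfying it for $Y=\N$.

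\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{Lfin}}]
The averages are bounded, so $W$ is real-valued. Exchanging two coordinates alters only finitely many averages, so $W$ is anonymous. Take $\delta>0$ such that distinct elements of $Y$ differ by at least $\delta$. If $x\geq y$, with strict inequality on a set $S$ of density one, then
\[
\frac{x_1+\dots+x_n}{n}\geq\frac{y_1+\dots+y_n}{n}+\delta\,\frac{|S\cap\{1,\dots,n\}|}{n},
\]
and hence $W(x)\geq W(y)+\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Lkey}}]
Let $a(t)$ and $b(t)$ count the positive entries among the first $t$ entries of $x(A)$ and $x(B)$, respectively. Then $x_t(A)\in\{0,a(t)\}$, $x_t(B)\in\{0,b(t)\}$, and
\[
a(t)-b(t)=|\{k\in A\setminus B:k^2\leq t\}|-|\{k\in B\setminus A:k^2\leq t\}|.
\]
By hypothesis, there is an $n$ such that $a(t)>b(t)$ for all $t\geq n$, and $k^2\leq n$ for all $k\in B\setminus A$.

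Sort the first $n$ entries of each stream into non-decreasing order. By anonymity this does not affect their ranking. Since $a(n)>b(n)$, the sorted segments satisfy
\[
(0,\dots,0,1,2,\dots,a(n))\geq(0,\dots,0,1,2,\dots,b(n)).
\]
Now let $t>n$. If $x_t(A)=0$, then $t=k^2$ with $k\notin A$. The choice of $n$ gives $k\notin B$, so $x_t(B)=0$ as well. Otherwise $x_t(A)=a(t)>b(t)\geq x_t(B)$. This second alternative holds at every non-square $t>n$, and these dates form a set of density one. Asymptotic density-one Pareto, applied to the sorted streams, gives $x(A)\succ x(B)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Lrep}}]
Suppose that $W$ is ethical. List the rationals as $q_2,q_3,\dots$, and for $r\in\R$ let $A_r=\{k\geq2:q_k<r\}$. If $r<s$, then $A_r\subset A_s$ and $A_s\setminus A_r$ is infinite, so Lemma \ref{Lkey} gives
\[
W(x(A_r))<W(x(A_r\cup\{1\}))<W(x(A_s)).
\]
The open intervals $\bigl(W(x(A_r)),\,W(x(A_r\cup\{1\}))\bigr)$, $r\in\R$, are therefore non-empty and pairwise disjoint. Sending $r$ to the first listed rational in its interval injects $\R$ into $\Q$, a contradiction.
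\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Lram}}]
Rank subsets of $\N$ by their streams, writing $A\succsim B$ for $x(A)\succsim x(B)$. All intervals below are intervals of integers. For $S=\{s_1<s_2<\cdots\}\in\Omega$, put
\[
P(S)=(s_1,s_2]\cup(s_3,s_4]\cup\cdots,\qquad\text{and let}\qquad
\Gamma=\{S\in\Omega:P(S)\succ P(S)^c\}.
\]
Given $T=\{t_1<t_2<\cdots\}\in\Omega$, we must find infinite subsets of $T$ inside and outside $\Gamma$. Passing to a subset, we may assume that $t_2>2t_1$. Let
\begin{alignat*}{2}
A&=P(T)&&=(t_1,t_2]\cup(t_3,t_4]\cup(t_5,t_6]\cup\cdots,\\
B&=P(T\setminus\{t_1\})&&=(t_2,t_3]\cup(t_4,t_5]\cup(t_6,t_7]\cup\cdots,\\
C&=P(T\setminus\{t_2\})&&=(t_1,t_3]\cup(t_4,t_5]\cup(t_6,t_7]\cup\cdots.
\end{alignat*}

The sets $A$ and $B$ are disjoint and both omit $1$. Thus $B\subsetneq A^c$ and $A\subsetneq B^c$, and Lemma \ref{Lkey} gives $A^c\succ B$ and $B^c\succ A$. If both $T$ and $T\setminus\{t_1\}$ were in $\Gamma$, we would have the cycle
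\[
A\succ A^c\succ B\succ B^c\succ A.
\]
Hence one of them lies outside $\Gamma$.

The set $A\setminus C^c=C\setminus A^c=(t_1,t_2]$ has more elements than $C^c\setminus A=A^c\setminus C=[1,t_1]$. Lemma \ref{Lkey} therefore gives $A\succ C^c$ and $C\succ A^c$. If neither $T$ nor $T\setminus\{t_2\}$ were in $\Gamma$, completeness would give the cycle
\[
A\succ C^c\succsim C\succ A^c\succsim A.
\]
Hence one of them lies in $\Gamma$, and $\Gamma$ is non-Ramsey.
\end{proof}

\end{document}
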